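\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\title{Fields Generated by Values of Algebraic Functions over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{ex}[thrm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Bilu and Luca conjectured that the values at $1,\ldots,N$ of an algebraic function of degree at least $2$ generate $\gg N$ distinct number fields. Schinzel conjectured that the compositum of these fields has degree exponential in $N$, unless the monodromy is abelian and the branch points are rational.

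We settle the analogues of both conjectures over $\F_q(T)$ in characteristic $p\ge5$, with no restriction on ramification. Both fail as stated, and we find all the exceptions. The values at the monic polynomials of degree $n$ generate $\gg q^n$ fields unless the Galois closure comes from an additive polynomial. Outside one further family we obtain an asymptotic formula for the number of splitting fields. The compositum has degree exponential in $q^n$ if and only if some branch point is irrational, or the monodromy group is not nilpotent, or inertia groups above two different finite branch points fail to commute.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\mathbb{Z}[X,Y]$ be absolutely irreducible with $\deg_YF\ge2$, and let $y_j$ be a root of $F(j,Y)$. Hilbert's irreducibility theorem shows that $\Q(y_j)$ usually has degree $\deg_YF$, but not how often the same field recurs. Dvornicich and Zannier \cite{DZ1} proved that
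\[\log[\Q(y_1,\ldots,y_N):\Q]\gg N/\log N,\]
which is sharp for $Y^2-X$. Bilu \cite{Bilu} extended this to number fields. A conjecture of Schinzel predicts the lower bound $\gg N$ whenever the algebraic function has an irrational finite branch point or a non-abelian geometric monodromy group. It was proved in \cite{DZ1,DZ2} when there is a branch point of degree $2$ or $3$, and for rational branch points when the group is, for instance, symmetric or alternating.

The weak diversity conjecture of Bilu and Luca \cite{BL} says that there are always $\gg N$ distinct fields among $\Q(y_1),\ldots,\Q(y_N)$. They obtained $\gg N/(\log N)^{1-\eta}$ for some $\eta>0$. Hasson and Obus \cite{HO} deduced the conjecture from the ABC conjecture. Under the same hypothesis Poonen \cite{Poo} had counted the values of a polynomial modulo squares asymptotically.

In the present work we answer both questions over $\F_q(T)$ when the characteristic is at least $5$. Because of wild ramification, the answers differ from those predicted over $\Q$.

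\medskip
\noindent{\bf Convention.} From now on $F$ and $q$ are fixed and $n$ is sufficiently large. Implied constants may depend on $F$ and $q$.

\subsection{The function field analogue}

Let $q$ be a power of a prime $p$. Put $A=\F_q[T]$ and $K=\F_q(T)$, with separable and algebraic closures $K^s\subset\Kb$, and let
\[M_n:=\{Q\in A\text{ monic},\ \deg Q=n\}.\]
Let $F\in A[X][Y]$ be monic in $Y$ with non-zero discriminant, and let $\Omega$ be its splitting field over $K(X)$. Denote
\[G:=\Gal(\Omega\Kb/\Kb(X)),\qquad m:=|G|.\]
We always assume $m\ge2$. By a \emph{branch point} we mean a finite one, that is, an element $a\in\Kb$ above which $\Omega\Kb/\Kb(X)$ ramifies. We write $N_a$ for the subgroup of $G$ generated by the inertia groups above $a$.

For $Q\in M_n$ let $K_Q\subset K^s$ be the splitting field of $F(Q,Y)$. We study
\[D_F(n):=\left|\{K_Q:Q\in M_n\}\right|\]
and the compositum $E_F(n)$ of these fields. Let
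\[V_F:=\{g\in A: F(X+g,Y)\text{ has splitting field }\Omega\}.\]
This is an $\F_p$-subspace of $A$, and $K_{Q+g}=K_Q$ whenever $g\in V_F$ and $Q,Q+g\in M_n$.

\begin{defn}
We call $F$ \emph{additive} if $\Omega K^s=K^s(y)$, where $L(y)=X$ for a polynomial
\[L=Y+\ell_1Y^p+\ldots+\ell_rY^{p^r}\in K[Y].\]
We call $F$ \emph{radical} if $\Omega\Kb=\Kb\left((X-a)^{1/m}\right)$ for some $a\in K$.
\end{defn}

Our first two results use the hypothesis
\begin{equation}\label{eq:H}
F\text{ has a branch point, or }m\ge5.
\end{equation}
It holds automatically if $p\ge5$, because the affine line has no non-trivial connected \'etale Galois cover of degree prime to $p$.

\begin{thrm}\label{thm:weak}
\begin{enumerate}
\item[(i)] If $F$ is additive then $D_F(n)\asymp q^{(1-1/m)n}$.
\item[(ii)] If $F$ is not additive and satisfies \eqref{eq:H} then $D_F(n)\gg q^n$.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{thm:asym}
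Assume that $F$ satisfies \eqref{eq:H} and is neither additive nor radical. Then $V_F$ is finite and
\[D_F(n)\sim\frac{q^n}{|V_F|}.\]
If $m\ge5$, the error term is $O(q^{0.96n})$.
\end{thrm}

These theorems are proved in Section \ref{sec:count}. The next one gives the correct form of Schinzel's conjecture.

\begin{thrm}\label{thm:strong}
Let $p\ge5$. Then $\log[E_F(n):K]\gg q^n$ if at least one of the following holds:
\begin{enumerate}
\item[(a)] some branch point does not lie in $K$;
\item[(b)] $[N_a,N_b]\ne1$ for two distinct branch points $a,b\in K$;
\item[(c)] $G$ is not nilpotent.
\end{enumerate}
If none of them holds and $G$ has nilpotency class $c$, then
\[\log[E_F(n):K]\ll\frac{q^n(\log n)^c}{n}.\]
\end{thrm}

The lower bound is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}. For a cover that is tame everywhere, $G$ is generated by one inertia element for each branch point. The criterion then reduces to Schinzel's.

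\begin{ex}
Let $p\ge5$.
\begin{enumerate}
\item[(i)] For $F=Y^p-Y-X$ we have $D_F(n)\asymp q^{(1-1/p)n}$, so weak diversity fails. The polynomial $Y^p-Y-TX^p$ defines the same cover over $\Kb$, up to scaling $X$. But $Tg^p$ is not of the form $R^p-R$ for $0\ne g\in A$, so in this case $V_F=0$ and $D_F(n)\sim q^n$.
\item[(ii)] Let $\Omega=K(X,u,v,w)$, where $u^p-u=X$, $v^p-v=X^2$ and $w^p-w=uX^2$. There is no branch point and $G$ is a non-abelian $p$-group. Thus the literal analogue of Schinzel's conjecture fails.
\item[(iii)] For $F=Y^{p+1}-XY+1$, no prime of $A$ ramifies in any $K_Q$. The group $G$ has order divisible by $p+1$ and no non-trivial quotient of order prime to $p$, so it is not nilpotent. Hence $\log[E_F(n):K]\gg q^n$.
\end{enumerate}
\end{ex}

\begin{rem}
Suppose that $F$ is irreducible and choose any root $y_Q$ of each $F(Q,Y)$. By Corollary \ref{cor:hilbert} below, $K_Q$ is the Galois closure of $K(y_Q)$ for all but $o(q^n)$ values of $Q$. For these $Q$, a Galois extension of $K$ contains $y_Q$ only if it contains $K_Q$. So the upper bounds and the lower bounds $\gg q^n$ in Theorems \ref{thm:weak} and \ref{thm:strong} also hold for the fields $K(y_Q)$.
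\end{rem}

\begin{rem}
For $p=2,3$ we do not decide weak diversity for non-additive $F$ with no branch point and $m\le4$. In Theorem \ref{thm:strong}, the assumption $p\ge5$ is used only in case (c).
\end{rem}

We close by relating the proofs to earlier work. We know of no previous treatment of these questions in positive characteristic. The idea of separating fields by their large ramified primes is that of \cite{DZ1,BL,HO}. In characteristic $p$ it meets two obstacles.

First, a prime at which $Q$ meets a wild branch point transversally need not ramify in $K_Q$. We show that a failure to ramify imposes a congruence on the derivative of $Q$. This is rare by the device of adding $p$-th powers, which Poonen \cite{Poo} used for squarefree values.

Second, there may be no branch point at all. Here we use the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, in the global form due to Salberger \cite{Sal}; see \cite{PS} for this method over function fields.

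Case (a) of Theorem \ref{thm:strong} uses a Chebyshev-type estimate of Entin and Landsberg \cite{EL}. Their work on least common multiples also contains a correction factor of the same kind as $1/|V_F|$.

\section{Preliminaries}

\subsection{Notation}

We write $N=q^n$. The letter $P$ denotes a monic prime of $A$, with norm $|P|=q^{\deg P}$ and completed local ring $A_P$. We write $Q'=dQ/dT$.

Let $\Gh=\Gal(\Omega/K(X))$ and $k=\Omega\cap K^s$, so that $G=\Gal(\Omega/k(X))$. If $Q\in K$ is not a branch point, a prime of $\Omega$ above $X-Q$ gives a homomorphism
\[\rho_Q:\Gal(K^s/K)\to\Gh.\]
The fixed field of its kernel is the residue field $\Omega_Q$. It contains $k$, and it equals $K_Q$ whenever $F(Q,Y)$ is separable, in particular for all $Q\in M_n$. We call $Q$ \emph{generic} if $\rho_Q$ is surjective.

For $H\le\Gh$ we denote by $K_Q^H$ the fixed field of $\rho_Q^{-1}(H)$. If $H$ is normal this is $(\Omega^H)_Q$. All our notions depend only on $\Omega$, and we shall also apply them to other finite Galois extensions of $K(X)$.

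For $\gamma=uX+v$ with $u\in K^\times$ and $v\in K$, let $\gamma^*\Omega$ be the splitting field of $F(\gamma X,Y)$. The maps with $\gamma^*\Omega=\Omega$ form a group $\Gamma$.

\subsection{Points on curves}

We use two bounds for the number of points in $M_n^2$ on an absolutely irreducible plane curve over $K$ of degree $e\ge2$. Sedunova \cite{Sed} proved that it is $O_{e,\epsilon}(N^{1/e+\epsilon})$. Binyamini, Cluckers and Kato \cite{BCK} proved that it is $O(e^2N^{2/e}n^\kappa)$ for an absolute constant $\kappa$; their bound counts all $K$-points of height at most $N$. Both bounds are uniform in the curve, and the second is also uniform in $e$.

\begin{lem}\label{lem:curves}
Let $0\ne g\in K[X_1,X_2]$ have degree $d$ and no linear factor. Then $g$ has $O(dN^{0.51}+d^2N^{0.01})$ zeros in $M_n^2$, uniformly in $g$.
\end{lem}

\begin{proof}
We may assume that $g$ is irreducible. If it is absolutely irreducible, apply the first bound above for $d\le400$ and the second for $d>400$.

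Otherwise $g$ has at most $d^2$ zeros in $K^2$. Indeed, if a partial derivative of $g$ is non-zero, this follows from B\'ezout's theorem, because every $K$-point is singular. If both vanish, write $g=\sum_{i<p}T^ig_i^p$. Every $K$-point is then a common zero of the $g_i$, which have no common factor.
\end{proof}

The following observation underlies the determinant method. It is immediate from the multilinearity of the determinant.

\begin{lem}\label{lem:det}
Let $\varphi_1,\varphi_2,\ldots$ be $A_P$-valued functions on a set $\{x_1,\ldots,x_\mu\}$, with $\varphi_i$ divisible by $P^{j_i}$, where $j_1\le j_2\le\ldots$ tends to infinity. If $\psi_1,\ldots,\psi_\mu$ are infinite $A_P$-linear combinations of the $\varphi_i$, then $P^{j_1+\ldots+j_\mu}$ divides $\det(\psi_i(x_l))$.
\end{lem}

\begin{lem}\label{lem:lines}
Fix $h\in A[X_1,X_2,Z]$, monic in $Z$, with discriminant $\delta(X_1,X_2)\ne0$. Let $\gamma=uX+v$ be such that $h(X,\gamma X,Z)$ has no root in $K(X)$. Then the number of pairs $(Q,z)\in M_n\times K$ with
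\[\gamma Q\in M_n,\qquad\delta(Q,\gamma Q)\ne0,\qquad h(Q,\gamma Q,z)=0\]
is $O(N^{0.51})$, uniformly in $\gamma$.
\end{lem}

\begin{proof}
Each such $z$ lies in $A$ and has degree $O(n)$. It suffices to count the pairs on one irreducible factor $h_1$ of $h(X,\gamma X,Z)$, of degree $e\ge2$ in $Z$. We may assume that two different $Q$ occur, so that the denominator of $u$ has degree less than $n$.

A non-zero polynomial of degree $O(n)$ has $O(1)$ prime factors of degree $\lceil0.51n\rceil$. So we can choose $O(1)$ primes of this degree, at which $u$ is integral, such that each $\delta(Q,\gamma Q)$ is prime to one of them. Fix one such prime $P$. The pairs with $P\nmid\delta(Q,\gamma Q)$ fall into $O(|P|)$ classes modulo $P$. We show that each class contains $O(1)$ pairs.

Let $(Q_0,z_0)$ belong to the class. By Hensel's lemma, $z$ is given on the class by a power series in $Q-Q_0$ over $A_P$. Evaluate the $s=e(d+1)$ monomials $X^iZ^l$, with $i\le d$ and $l<e$, at any $s$ pairs of the class. By Lemma \ref{lem:det} the determinant is divisible by $P^{s(s-1)/2}$, while its degree is at most $sn(d/2+O(1))$. Since $s>2d$, it vanishes if $d$ is a large enough constant. Hence the class lies on a curve of bounded degree whose equation has $Z$-degree less than $e$. This curve meets $h_1=0$ in $O(1)$ points.
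\end{proof}

We deduce a form of Hilbert's theorem; see \cite{BE} for sharper statements.

\begin{cor}\label{cor:hilbert}
All but $O(N^{0.51})$ polynomials $Q\in M_n$ are generic. For each fixed $\gamma\notin\Gamma$, there are $O_\gamma(N^{0.51})$ polynomials $Q\in M_n$ with $\Omega_Q=\Omega_{\gamma Q}$.
\end{cor}

\begin{proof}
For a proper subgroup $H<\Gh$, let $h(X_1,Z)$ be the minimal polynomial of a generator of $\Omega^H$ that is integral over $A[X]$. If $\rho_Q$ has image $H$, then $h(Q,Z)$ has a root in $K$. Lemma \ref{lem:lines} with $\gamma=X$ gives the first assertion. The second follows by applying the first to $\Omega\cdot\gamma^*\Omega$, which is larger than $\Omega$.
\end{proof}

\subsection{The space $V_F$}

\begin{prop}\label{prop:sym}
\begin{enumerate}
\item[(i)] If $uX+v\in\Gamma$ with $u\notin\F_q$, then $F$ is radical.
\item[(ii)] $V_F$ is infinite if and only if $F$ is additive.
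\item[(iii)] Assume that $F$ is neither additive nor radical. If $\gamma\in\Gamma$ and $Q,\gamma Q\in M_n$, then $\gamma Q-Q\in V_F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be the smooth projective curve over $\Kb$ with function field $\Omega\Kb$. Every element of $\Gamma$ lifts to an automorphism of $C$. Recall that if infinitely many automorphisms of $C$ fix a common point, then $C\cong\mathbb{P}^1$.

{\bf (i).} The map $uX+v$ has infinite order and fixes $\infty$ and $a=v/(1-u)$. Some power of a lift fixes every point above $a$ and $\infty$. Hence $C\cong\mathbb{P}^1$, and there are only two such points. Thus $X-a=y^m$ for a suitable coordinate $y$.

{\bf (ii).} Suppose that $V_F$ is infinite. The finite set of branch points is stable under $V_F$, so it is empty. The lifts of the translations by $V_F$ form an infinite group of exponent dividing $pm$, and a subgroup of finite index fixes every point above $\infty$. So $C\cong\mathbb{P}^1$. There is only one point above $\infty$, since $\Kb^\times$ has no infinite subgroup of finite exponent.

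Next we descend to $K^s$. Let $k_1$ be the residue field $\Omega_0$ at $X=0$, and let $C_1$ be the regular projective curve over $k_1$ with function field $\Omega k_1$. It is smooth where $X\ne\infty$. Since $\Omega_g=k_1$ for $g\in V_F$, it has a $k_1$-point above every such $g$. Let $k_2$ be the completion of $k_1$ at a place above $T=\infty$. The set $V_F$ is unbounded in $k_2$, so by compactness $C_1$ has a $k_2$-point with $X=\infty$. As $k_2/k_1$ is separable, the point of $C_1$ at infinity has separable residue field, and is therefore smooth.

It follows that $\Omega K^s=K^s(y)$ with $X=L(y)$ for some $L\in K^s[Y]$. The group $G$ acts freely on the affine $y$-line, so it acts through a group $W$ of translations. Choose $y$ to vanish at a point above $X=0$. Then $L$ is a constant multiple of $\prod_{w\in W}(Y-w)$, which is additive and separable. We rescale $y$ so that the coefficient of $Y$ is $1$. Any other coordinate in which $X$ is a polynomial has the form $\alpha y+\beta$, so the normalized $L$ is unique. It is therefore fixed by $\Gal(K^s/K)$, and $F$ is additive.

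Conversely, let $F$ be additive. Choose a finite Galois extension $k_1/K$ and $0\ne b\in A$ such that
\begin{equation}\label{eq:add}
\Omega k_1=k_1(y),\qquad L(bY)\in A[Y].
\end{equation}
For $R\in A$, the $k_1$-automorphism $y\mapsto y+bR$ sends $X$ to $X+L(bR)$. These automorphisms permute the finitely many fields between $K(X)$ and $k_1(y)$. So infinitely many of them preserve $\Omega$, and $V_F$ is infinite.

{\bf (iii).} Write $\gamma=uX+v$. By (i) we have $u\in\F_q$, and then $v\in A$. By (ii), $\Gamma$ has only finitely many elements of this form. So $\deg v<n$, and comparing leading coefficients gives $u=1$.
\end{proof}

\begin{lem}\label{lem:add}
Let $F$ be additive and take $b$ as in \eqref{eq:add}. Each fibre of the map $Q\mapsto K_Q$ on $M_n$ lies in $O(1)$ cosets of the group $L(bA)$, and this map takes $O(1)$ values on each coset.
\end{lem}

\begin{proof}
The field $K_Qk_1$ is generated over $k_1$ by a root $y_Q$ of $L(Y)=Q$. The homomorphism
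\[\psi(Q):\Gal(K^s/k_1)\to\ker L,\qquad\sigma\mapsto\sigma y_Q-y_Q\]
depends additively on $Q$. Each of $K_Q$ and $\psi(Q)$ determines the other up to $O(1)$ choices.

It remains to see that $L(bA)$ has finite index in $\ker\psi=L(U)$, where $U=\{y\in k_1:L(y)\in A\}$. For $y\in U$ and $\sigma\in\Gal(k_1/K)$ we have $\sigma y-y\in\ker L$, so $U\cap K$ has finite index in $U$. The elements of $U\cap K$ have bounded denominators, so $bA$ has finite index in $U\cap K$.
\end{proof}

\section{Ramification of the fields $K_Q$}

The proof of the first lemma follows the method of \cite{Poo}.

\begin{lem}\label{lem:jet}
Fix an integral affine curve $W$ over $\F_q$ and functions $T,X,u,v\in\F_q[W]$, with $T$ non-constant and $(u,v)\ne(0,0)$. Let $r$ be sufficiently large. Then there are $O\left(N(q^{-r}+q^{-n/p})\right)$ polynomials $Q\in M_n$ such that
\[Q(t)=X(w),\qquad u(w)+v(w)Q'(t)=0\]
for some $w\in W(\overline{\F}_q)$ with $t=T(w)$ of degree greater than $r$ over $\F_q$. The implied constant does not depend on $r$.
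\end{lem}

\begin{proof}
Since $r$ is large, we may ignore finitely many $w$. This disposes of the case $v=0$. Otherwise $X$ and $-u/v$ are algebraic over $K$, so they are roots of non-zero polynomials $f_1$ and $f_2$ over $A$. The minimal polynomial $P$ of $t$ then divides both $f_1(Q)$ and $f_2(Q')$. We may assume that $f_1,f_2$ are non-zero modulo $P$.

The map $Q\bmod P^2\mapsto(Q,Q')\bmod P$ is a bijection. So the primes with $r<\deg P\le n/2$ account for
\[\ll\sum_{\deg P>r}\frac{N}{|P|^2}\ll Nq^{-r}\]
polynomials $Q$.

For $\deg P>n/2$, divide $M_n$ into the classes $\{Q_0+R^p:\deg R<n/p\}$. On each class $Q'$ is constant. We discard the $O(q^{n/p})$ polynomials with $f_2(Q')=0$. In each remaining class $f_2(Q')$ is a fixed non-zero polynomial of degree $O(n)$, which leaves $O(1)$ choices for $P$. The elements of a class are distinct modulo $P$, so for each choice only $O(1)$ of them satisfy $P\mid f_1(Q)$. As there are at most $Nq^{-n/p}$ classes, the lemma follows.
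\end{proof}

From now on $f\in A[X]$ denotes the product of the distinct minimal polynomials of the branch points, each scaled to be primitive in $A[X]$.

\begin{prop}\label{prop:ram}
There is a constant $r_0$ with the following properties.
\begin{enumerate}
\item[(i)] If $Q\in M_n$, $\deg P>r_0$ and $P\nmid f(Q)$, then $P$ is unramified in $K_Q$.
\item[(ii)] Let $r\ge r_0$. For all but $O\left(N(q^{-r}+q^{-n/p})\right)$ polynomials $Q\in M_n$, every prime factor of $f(Q)$ of degree greater than $r$ divides $f(Q)$ exactly once and ramifies in $K_Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi:\mathcal{X}\to\operatorname{Spec}\F_q[T,X]$ be the normalization in $\Omega$. \'Etale covers are unaffected by purely inseparable extensions of the ground field. So over $K$ the map $\pi$ fails to be \'etale exactly above the zeros of $f$. Hence $\pi$ is \'etale away from $f=0$ and finitely many curves $P=0$, which gives (i).

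For (ii), note that distinct irreducible factors of $f$ have no common root modulo a large prime. So we may treat a single irreducible factor $f_0$.

If $P^2\mid f_0(Q)$, then $P$ divides $\frac{\partial f_0}{\partial T}(Q)+\frac{\partial f_0}{\partial X}(Q)Q'$. The two partial derivatives do not both vanish on the curve $f_0=0$, since $f_0$ is not a $p$-th power. Lemma \ref{lem:jet} therefore bounds the number of such $Q$.

Now let $W$ be a component of the preimage of $f_0=0$ in $\mathcal{X}$. At the generic point of $W$ the normal surface $\mathcal{X}$ is smooth over $\F_q$, and $\pi$ is not \'etale. So $dT$ and $dX$ are linearly dependent in the fibre of $\Omega^1_{\mathcal{X}/\F_q}$ at that point. Thus there are $u,v\in\F_q[W]$, not both zero, such that
\begin{equation}\label{eq:form}
u(w)\,dT+v(w)\,dX=0
\end{equation}
in the cotangent space of $\mathcal{X}$ at all but finitely many points $w$ of $W$.

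Suppose that $P$ is large, divides $f_0(Q)$ and is unramified in $K_Q$. Let $\mathcal{O}$ be the integral closure of $A$ in $K_Q$. The section $X=Q$ lifts to a morphism $\operatorname{Spec}\mathcal{O}\to\mathcal{X}$. Since $\Gh$ is transitive on the fibres of $\pi$, we may choose the lift so that a prime $\mathfrak{P}\mid P$ maps to a point $w$ of $W$. Pulling back \eqref{eq:form} gives
\[\left(u(w)+v(w)Q'\right)dT=0\quad\text{at }\mathfrak{P}.\]
As $\mathfrak{P}$ is unramified, $dT$ does not vanish there. Hence $Q$ satisfies the conditions of Lemma \ref{lem:jet}, and (ii) follows.
\end{proof}

\section{An auxiliary curve}

The following is Salberger's argument \cite{Sal}, in the form that we need.

\begin{prop}\label{prop:aux}
Fix an absolutely irreducible $h\in A[X_1,X_2,Z]$, monic of degree $m$ in $Z$, with discriminant $\delta\ne0$. There is a non-zero $g\in K[X_1,X_2]$ of degree $O(N^{1/\sqrt m})$ that vanishes at every $(Q_1,Q_2)\in M_n^2$ for which $h(Q_1,Q_2,Z)$ has a root in $K$.
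\end{prop}

\begin{proof}
Any such root $z$ lies in $A$ and has degree $O(n)$. Put $d=\lceil C_0N^{1/\sqrt m}\rceil$ for a large constant $C_0$. Consider the $s=m(d+1)(d+2)/2$ monomials
\[X_1^iX_2^jZ^l,\qquad i+j\le d,\quad l<m.\]
Let $\mathcal{D}\in A$ be the determinant of their values at any $s$ solutions $(Q_1,Q_2,z)$. We claim that $\mathcal{D}=0$. Suppose not. The mean value of $i+j$ is $2d/3$, so
\begin{equation}\label{eq:up}
\deg\mathcal{D}\le\tfrac23sdn+O(sn).
\end{equation}

For all but finitely many $P$, the reduction of $h$ modulo $P$ is absolutely irreducible and that of $\delta$ is non-zero. For such $P$ we sort the $s$ solutions into classes and give each class a weight $\omega$.
\begin{itemize}
\item If $P\nmid\delta(Q_1,Q_2)$, we sort by $(Q_1,Q_2,z)\bmod P$ and put $\omega=1$.
\item Otherwise we sort by $(Q_1,Q_2)\bmod P$ and put $\omega=m$.
\end{itemize}
By the Lang--Weil estimate, the total weight is at most $|P|^2+O(|P|^{3/2})$.

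Consider a class with $\mu$ solutions, and let $(a_1,a_2)\in A^2$ represent $(Q_1,Q_2)\bmod P$. If $\omega=1$, Hensel's lemma expresses our monomials on the class as combinations of the functions $(Q_1-a_1)^i(Q_2-a_2)^j$. If $\omega=m$, we use these functions multiplied by $1,z,\ldots,z^{m-1}$. In either case at most $\omega(t+1)^2/2$ of the functions have $i+j<t$. By Lemma \ref{lem:det}, every $\mu\times\mu$ minor formed from the class has valuation at least
\[\sum_{t\ge1}\max\left(0,\ \mu-\frac{\omega(t+1)^2}{2}\right)\ge\frac{2\sqrt2}{3}\cdot\frac{\mu^{3/2}}{\omega^{1/2}}-2\mu.\]

H\"older's inequality gives $\sum\mu^{3/2}\omega^{-1/2}\ge s^{3/2}\left(\sum\omega\right)^{-1/2}$, where the sums run over the classes. By Laplace expansion,
\[v_P(\mathcal{D})\ge\frac{2\sqrt2}{3}\cdot\frac{s^{3/2}}{|P|}\left(1-O(|P|^{-1/2})\right)-2s.\]
We multiply by $\deg P$ and sum over $|P|\le d$. By the Prime Polynomial Theorem and the inequality $s\ge md^2/2$,
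\[\deg\mathcal{D}\ge\tfrac23sd\sqrt m\left(\log_qd-O(1)\right).\]
For large $C_0$ this contradicts \eqref{eq:up}, and the claim follows.

Hence some non-trivial linear combination $h_1$ of our monomials vanishes at all the solutions. Since $\deg_Zh_1<m$ and $h$ is irreducible, $g=\operatorname{Res}_Z(h,h_1)$ is non-zero. It has degree $O(d)$.
\end{proof}

\section{The number of distinct fields}\label{sec:count}

\begin{lem}\label{lem:ratio}
Let $\epsilon>0$. There are a finite set $\Lambda\subset K^\times$, independent of $n$, and a set $B\subset M_n$ with $|B|\le\epsilon N$, such that $f(Q_1)/f(Q_2)\in\Lambda$ whenever $Q_1,Q_2\in M_n\setminus B$ and $K_{Q_1}=K_{Q_2}$.
\end{lem}

\begin{proof}
Fix $r$ so large that Proposition \ref{prop:ram}(ii) has at most $\epsilon N/2$ exceptions. For the other $Q$, the part of $f(Q)$ supported on primes of degree greater than $r$ is the product of those primes of degree greater than $r$ that ramify in $K_Q$. So this part depends only on $K_Q$.

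For each $P$, the Haar measure of $\{x\in A_P:P^j\mid f(x)\}$ tends to $0$ as $j\to\infty$. After discarding $\epsilon N/2$ further polynomials, we may therefore assume that the remaining part of $f(Q)$ has bounded degree. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
The space $V_F$ is finite by Proposition \ref{prop:sym}(ii), so $D_F(n)\le N/|V_F|$.

Call a pair $(Q_1,Q_2)\in M_n^2$ \emph{bad} if $K_{Q_1}=K_{Q_2}$ and $Q_2-Q_1\notin V_F$. If deleting a set $B$ from $M_n$ leaves no bad pair, then $D_F(n)\ge(N-|B|)/|V_F|$. By Proposition \ref{prop:sym}(iii), no bad pair lies on a line $X_2=\gamma X_1$ with $\gamma\in\Gamma$.

The bad pairs on any fixed plane curve can be removed by deleting $O(N^{0.51})$ polynomials. Indeed, a horizontal or vertical line costs one polynomial, the other lines are covered by Corollary \ref{cor:hilbert}, and the remaining components by Lemma \ref{lem:curves}.

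Suppose first that there is a branch point, so that $f$ is non-constant. By Lemma \ref{lem:ratio}, after deleting $\epsilon N$ polynomials all bad pairs lie on the fixed curves $f(X_1)=\lambda f(X_2)$, $\lambda\in\Lambda$. Since $\epsilon$ is arbitrary, the asymptotic formula follows.

Now suppose that $m\ge5$. We delete the non-generic $Q$. Let $\Omega^{(2)}$ be the splitting field of $F(X_1,Y)F(X_2,Y)$ over $K(X_1,X_2)$. It has constant field $k$ and degree $m^2[k:K]$. At a bad pair its residue field is $K_{Q_1}K_{Q_2}=K_{Q_1}$, which contains $k$ and has degree $m[k:K]$. So the decomposition group $\Delta$ has index $m$ and surjects onto $\Gal(k/K)$.

There are finitely many such subgroups $\Delta$, and we fix one. Choose a generator of its fixed field that is integral over $A[X_1,X_2]$. Let $h$ be its minimal polynomial and $\delta$ the discriminant of $h$. Then $h$ is absolutely irreducible of degree $m$ in $Z$, and $h(Q_1,Q_2,Z)$ has a root in $K$ at every bad pair with decomposition group $\Delta$. By Proposition \ref{prop:aux}, these pairs lie on a curve $g=0$ of degree
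\[d\ll N^{1/\sqrt5}\le N^{0.45}.\]

We remove the bad pairs on the fixed curve $\delta=0$ and on the horizontal and vertical components of $g=0$. By Lemma \ref{lem:curves}, the non-linear components carry $O(N^{0.96})$ pairs.

There remain at most $d$ lines $X_2=\gamma X_1$, with $\gamma\notin\Gamma$ and $\delta(X,\gamma X)\ne0$. The decomposition group of $\Omega^{(2)}$ along such a line has order
\[[\Omega\cdot\gamma^*\Omega:K(X)]>[\Omega:K(X)]=|\Delta|.\]
So it fixes no root of $h$. The roots stay distinct along the line, and hence $h(X,\gamma X,Z)$ has no root in $K(X)$. By Lemma \ref{lem:lines}, each line carries $O(N^{0.51})$ of the remaining pairs. Altogether it suffices to delete $O(N^{0.96})$ polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
{\bf (i).} Since $\deg L=m$, every coset of $L(bA)$ that meets $M_n$ does so in $\asymp N^{1/m}$ elements. Now apply Lemma \ref{lem:add}.

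{\bf (ii).} If there is a branch point, Lemma \ref{lem:ratio} with $\epsilon=1/2$ shows that $Q\mapsto K_Q$ has bounded fibres on half of $M_n$. If there is none, then $F$ is not radical and Theorem \ref{thm:asym} applies.
\end{proof}

\section{The lower bound for the degree}\label{sec:lower}

\begin{lem}\label{lem:greedy}
Let $S$ be a finite set, and let $E_0$ and $E_Q$ ($Q\in S$) be finite extensions of $K$. Suppose that each $Q\in S$ lies in a set $\nu(Q)\subset S$ of size at most $C_0$ such that $E_Q$ is not contained in the compositum of $E_0$ and the $E_{R}$ with $R\notin\nu(Q)$. Then there are $Q_1,\ldots,Q_t\in S$, with $t\ge|S|/C_0$, such that
\[E_{Q_i}\not\subset E_0E_{Q_{i+1}}\cdots E_{Q_t}\quad\text{for all }i.\]
In particular the compositum of all these fields has degree at least $2^t$.
\end{lem}

\begin{proof}
Choose $Q_i$ outside $\nu(Q_1)\cup\ldots\cup\nu(Q_{i-1})$ for as long as possible.
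\end{proof}

\begin{lem}\label{lem:large}
Fix $a\in K$. At least $(\log2+o(1))N$ polynomials $Q\in M_n$ satisfy $Q\equiv a\pmod P$ for some $P$ with $\deg P>n/2$.
\end{lem}

\begin{proof}
Let $e$ be the degree of the denominator of $a$, and use the primes with $n/2+e<\deg P\le n$. Each $Q$ is counted at most once, and $\sum N/|P|=(\log2+o(1))N$.
\end{proof}

Call $Q\in M_n$ \emph{good} if it is generic and the conclusion of Proposition \ref{prop:ram}(ii), with $r=n/2$, holds for $\Omega^H$ for every normal subgroup $H$ of $\Gh$. All but $o(N)$ polynomials are good.

\begin{proof}[Proof of Theorem \ref{thm:strong}, case (a)]
Let $f_0$ be an irreducible factor of $f$ of degree $d\ge2$. By \cite[Proposition 3.5]{EL}, which includes the inseparable case,
\[\sum_{Q\in M_n}\ \sum_{\deg P\le n}v_P(f_0(Q))\deg P\le nN+O(N).\]
Each $f_0(Q)$ has degree $dn+O(1)$. So for $\gg N$ good $Q$ it has a prime factor $P$ of degree greater than $n$. This prime ramifies in $K_Q$. By Proposition \ref{prop:ram}(i) it ramifies in $K_R$ only if $P\mid f(R)$, which holds for at most $\deg f$ polynomials $R\in M_n$. Now apply Lemma \ref{lem:greedy} with $E_0=K$.
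\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}, case (b)]
Since $2\log2>1$, Lemma \ref{lem:large} gives $\gg N$ good $Q$ with
\[Q\equiv a\pmod{P_a},\qquad Q\equiv b\pmod{P_b},\qquad\deg P_a,\deg P_b>n/2.\]
The two primes are distinct, because $a\ne b$ and $n$ is large. Let $J_a,J_b$ be the closed normal subgroups of $\Gal(K^s/K)$ generated by the inertia groups above $P_a,P_b$.

The group $H=\rho_Q(J_a)$ is normal in $\Gh$, and $P_a$ is unramified in $K_Q^H$. As $Q$ is good, $a$ is not a branch point of $\Omega^H$. Thus $N_a\subset\rho_Q(J_a)$, and likewise $N_b\subset\rho_Q(J_b)$. So $[J_a,J_b]$ acts non-trivially on $K_Q$.

On the other hand, $[J_a,J_b]$ acts trivially on $K_R$ unless both primes ramify there, which forces $P_aP_b\mid f(R)$. Since $\deg P_aP_b>n$, this holds for at most $(\deg f)^2$ polynomials $R\in M_n$. Again Lemma \ref{lem:greedy} applies.
\end{proof}

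\begin{proof}[Proof of Theorem \ref{thm:strong}, case (c)]
By case (a) we may assume that all branch points lie in $K$. We bound from below the length of a chief series of $\cG=\Gal(E_F(n)/k)$. By the Jordan--H\"older theorem, the number of factors with a given centralizer does not depend on the series.

Let $G_2\lhd G$ be maximal such that $\overline G=G/G_2$ is not nilpotent. Then $\overline G$ has a unique minimal normal subgroup $V=G_1/G_2$, and $V$ is not central. Let $H<G$ be the centralizer of $V$, and let $H_0$ be the intersection of the $\Gh$-conjugates of $H$.

For good $Q$, the surjection $\rho_Q:\cG\to G$ exhibits $V$ as a chief factor of $\cG$ whose centralizer has fixed field $K_Q^H$. The Galois closure of this field over $K$ is $(\Omega^{H_0})_Q$. If $\Omega^{H_0}$ is not additive, Theorem \ref{thm:weak}(ii) provides $\gg N$ different centralizers, and we are done.

Assume then that $\Omega^{H_0}$ is additive, with $L$ and $b$ as in \eqref{eq:add}. Now $G/H$ is a non-trivial abelian $p$-group acting faithfully on $V$. So $V$ is abelian, and by irreducibility its order is prime to $p$.

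We claim that $H=G_1$. The Frattini subgroup of $\overline G$ is trivial, since otherwise $\overline G$ would be nilpotent. So $\overline G=VM$ for a maximal subgroup $M$ not containing $V$. The centralizer of $V$ in $M$ is normal in $\overline G$ and does not contain $V$. It is therefore trivial, which proves the claim.

The part of the curve of $\Omega^H\Kb$ where $X\ne\infty$ is a quotient of the affine line by translations, so it is an affine line. Its cover given by $\Omega^{G_2}\Kb$ is Galois of degree $|V|$ prime to $p$, and must ramify. Let $a\in K$ be a branch point below a ramified point. By Lemma \ref{lem:large} there is a set $S$ of $\gg N$ good $Q$, each congruent to $a$ modulo a prime $P_Q$ of degree greater than $n/2$. This prime ramifies in the Galois closure of $K_Q^{G_2}$ over $K$, and hence in $K_Q^{G_2}$. It is unramified in $K_Q^H$, because $\Omega^{H_0}$ has no branch point.

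Partition $S$ according to the field $K_Q^H$, and consider one part $S_0$, with field $E_0$. By Lemma \ref{lem:add}, $S_0$ lies in $O(1)$ sets of the form
\[\{Q_0+L(bR):\deg R\le n/p+O(1)\}.\]
These $R$ are distinct modulo $P_Q$. So each $P_Q$ divides $f(Q_1)$ for only $O(1)$ elements $Q_1\in S_0$. Lemma \ref{lem:greedy}, applied to the fields $K_Q^{G_2}$, gives a tower above $E_0$ of $\gg|S_0|$ proper extensions, all Galois over $k$.

The group of each step embeds by some $\rho_Q$ as a non-trivial normal subgroup of $\overline G$ contained in $V$, so it is $V$. Hence $\cG$ has $\gg|S_0|$ chief factors whose centralizer has fixed field $E_0$. Summing over the parts, we obtain $\log|\cG|\gg|S|\gg N$.
\end{proof}

\section{The upper bound for the degree}\label{sec:upper}

In this section none of the conditions (a), (b), (c) holds. The maps $\rho_Q$ embed $\cG=\Gal(E_F(n)/k)$ in $G^{M_n}$. So $\cG$ is nilpotent of class at most $c$, and its exponent divides $m$.

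Each $N_a$ is normal in $\Gh$, since $a\in K$. Apply Proposition \ref{prop:ram}(i) to $\Omega$ and to the fields $\Omega^{N_a}$. We obtain a finite set $\Sigma$ of places of $K$, containing $\infty$, such that an inertia group $I$ above a prime $P\notin\Sigma$ satisfies
\begin{equation}\label{eq:inertia}
\rho_Q(I)\subset N_a\ \text{ if }Q\equiv a\ (\mathrm{mod}\ P),\qquad\rho_Q(I)=1\ \text{ if }P\nmid f(Q).
\end{equation}
Here $a$ runs over the branch points. We enlarge $\Sigma$ so that the places of $k$ above it generate the divisor class group of $k$.

\begin{lem}\label{lem:gen}
The group $\cG$ is generated by a set $\mathcal{S}_0$ together with sets $\mathcal{S}_P$ for $P\notin\Sigma$, each of size $O(n^2)$, where the elements of $\mathcal{S}_P$ lie in inertia groups above $P$.
\end{lem}

\begin{proof}
Since $\cG$ is nilpotent, it suffices to generate $\cG^{\mathrm{ab}}$. By class field theory, this group is generated by the decomposition groups at the places above $\Sigma$ and the inertia groups at the other places. Only places of degree $O(n)$ can ramify.

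The coefficients and the discriminant of $F(Q,Y)$ have degree $O(n)$. So the different of $K_Q/k$ has exponent $O(n)$ at every place, and its ramification breaks in the upper numbering are $O(n)$. This bound on the breaks passes to the compositum. Hence the decomposition and inertia groups of $\cG^{\mathrm{ab}}$ at a place $v$ are quotients of $k_v^\times/U_v^{(j)}$ and $U_v/U_v^{(j)}$, where $U_v^{(j)}$ is the $j$-th unit group and $j=O(n)$. Each of these has $O(n\deg v)$ generators.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:strong}]
For $j\le c$, the $j$-th quotient of the lower central series of $\cG$ is generated by the left-normed commutators $[x_1,\ldots,x_j]$ in the generators of Lemma \ref{lem:gen}. To such a commutator we attach the product $R$ of the distinct primes $P$ for which some entry was taken from $\mathcal{S}_P$. Then $R$ has at most $c$ prime factors, and $O(n^{2c})$ commutators are attached to each $R$.

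Let $R\ne1$. By \eqref{eq:inertia}, the image of the commutator under $\rho_Q$ is trivial if some prime factor of $R$ does not divide $f(Q)$. It is also trivial if $Q$ is congruent to two different branch points $a,b$ modulo two prime factors of $R$, because it then lies in $[N_a,N_b]=1$. So a non-trivial image requires $Q\equiv a\pmod R$ for a single branch point $a$. This forces $\deg R\le n+O(1)$ and leaves $O(q^{n-\deg R})$ values of $Q$.

The commutators attached to $R$ therefore generate, in the $j$-th quotient, a subgroup whose order has logarithm $\ll\min(n^{2c},q^{n-\deg R})$. The same bound holds for $R=1$. Hence
\[\log|\cG|\ll\sum_R\min\left(n^{2c},q^{n-\deg R}\right),\]
where $R$ runs over the monic squarefree polynomials of degree at most $n+O(1)$ with at most $c$ prime factors.

The terms with $\deg R\le n-(2c+1)\log_qn$ contribute $O(N/n)$. For each of the $O(\log n)$ remaining degrees $e$, the Prime Polynomial Theorem shows that there are $\ll q^e(\log n)^{c-1}/n$ choices of $R$. Altogether $\log|\cG|\ll N(\log n)^c/n$. Since $[k:K]$ is fixed, this completes the proof.
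\end{proof}

\begin{thebibliography}{BCK25}

\bibitem[BE21]{BE} L.~Bary-Soroker and A.~Entin, \emph{Explicit Hilbert's irreducibility theorem in function fields}, Contemp. Math. \textbf{767} (2021), 125--134.

\bibitem[Bil18]{Bilu} Yu.~Bilu, \emph{Counting number fields in fibers} (with an appendix by J.~Gillibert), Math. Z. \textbf{288} (2018); arXiv:1606.02341.

\bibitem[BL17]{BL} Yu.~Bilu and F.~Luca, \emph{Diversity in parametric families of number fields}, in: Number Theory -- Diophantine Problems, Uniform Distribution and Applications, Springer, 2017; arXiv:1607.00904.

\bibitem[BCK25]{BCK} G.~Binyamini, R.~Cluckers and F.~Kato, \emph{Sharp bounds for the number of rational points on algebraic curves and dimension growth, over global fields}, Proc. Lond. Math. Soc. \textbf{130} (2025).

\bibitem[BP89]{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

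\bibitem[DZ94]{DZ1} R.~Dvornicich and U.~Zannier, \emph{Fields containing values of algebraic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 421--443.

\bibitem[DZ95]{DZ2} R.~Dvornicich and U.~Zannier, \emph{Fields containing values of algebraic functions II (On a conjecture of Schinzel)}, Acta Arith. \textbf{72} (1995), 201--210.

\bibitem[EL23]{EL} A.~Entin and S.~Landsberg, \emph{The least common multiple of polynomial values over function fields}, arXiv preprint, 2023.

\bibitem[HO17]{HO} H.~Hasson and A.~Obus, \emph{The $abc$ conjecture implies the weak diversity conjecture}, arXiv:1706.05782.

\bibitem[HB02]{HB} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem[PS22]{PS} M.~Paredes and R.~Sasyk, \emph{Uniform bounds for the number of rational points on varieties over global fields}, Algebra Number Theory \textbf{16} (2022), 1941--2000.

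\bibitem[Poo03]{Poo} B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem[Sal23]{Sal} P.~Salberger, \emph{Counting rational points on projective varieties}, Proc. Lond. Math. Soc. \textbf{126} (2023), 1092--1133.

\bibitem[Sed17]{Sed} A.~Sedunova, \emph{On the Bombieri--Pila method over function fields}, Acta Arith. \textbf{181} (2017), 321--331.

\end{thebibliography}

\end{document}
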